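\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ddc}{dd^c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Continuity of solutions of complex Monge-Amp\`ere equations along the non-K\"ahler locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and let $\theta$ be a smooth closed semi-positive form in a big class. We study the continuity of the solution of the complex Monge-Amp\`ere equation in this class with $L^p$ density, $p>1$, when the class is not semi-ample. In any dimension, we prove continuity as soon as the class is semi-ample on its reduced non-K\"ahler locus. On threefolds, we prove continuity apart from one explicitly described configuration. In particular the solution is continuous on every threefold if $\theta$ is real analytic.
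\end{abstract}

\maketitle

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U15, 32W20, 32Q15.

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Let $\theta\ge0$ be a smooth closed $(1,1)$-form with $\int_X\theta^n>0$, and let $\alpha$ be its class. Given $0\le f\in L^p$, $p>1$, with $\int_Xf\omega^n=\int_X\theta^n$, the equation
\begin{equation}\label{eq-MA}
(\theta+\ddc u)^n=f\omega^n,\qquad \sup_Xu=0,
\end{equation}
has a unique bounded $\theta$-psh solution \cite{EGZ,BEGZ}. If $\alpha$ is K\"ahler, then $u$ is continuous by Ko{\l}odziej's theorem \cite{Kol}. In general $u$ is continuous off the non-K\"ahler locus $N$ of $\alpha$. Whether it is continuous along $N$ is a question going back to Eyssidieux, Guedj and Zeriahi \cite{EGZ}.

Most known answers assume that $\alpha$ is pulled back from a singular K\"ahler space. See \cite{DZ,CGZ,GGZ} and, for modifications of arbitrary normal compact K\"ahler spaces, Cho and Choi \cite{CC}. Do and Vu \cite{DV} obtained a logarithmic modulus of continuity when $\alpha$ comes from a semi-ample line bundle, $-K_X$ is semi-positive and the image has isolated singularities. Without a pull-back structure, continuity was recently proved on surfaces by Dang, Zhang and Zhou \cite{DZZ}. It also follows, when $\dim N\le1$, from an approximation theorem of Qin \cite{Qin} (see the account in \cite{DZZ}). In these last results $u$ is locally constant on $N$. We are interested in the case where $N$ is larger and $u$ varies along it.

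We say that $\theta$ \emph{vanishes on} a subvariety if its pull-back to the regular part is zero. A \emph{null curve} is an irreducible compact curve on which $\theta$ vanishes. Our first result concerns dimension three.

\begin{theorem}\label{th-three}
Let $n=3$. If the solution $u$ of \eqref{eq-MA} is not continuous, then $N$ has an irreducible component $V$ of dimension two with all of the following properties:
\begin{itemize}
\item[(a)] $u|_V$ is not continuous;
\item[(b)] $V$ contains only finitely many null curves;
\item[(c)] $\theta$ vanishes on a non-empty open subset of $V$, but not on all of $V$.
\end{itemize}
\end{theorem}

A real analytic form never satisfies (c). Hence we get the following.

\begin{corollary}\label{cor-three}
If $n=3$ and $\theta$ is real analytic, then $u$ is continuous.
\end{corollary}

These statements apply to classes that are not semi-ample even on $N$. For example, let $A$ be an ample line bundle on an abelian surface $S$, and let $\theta_S\ge0$ be a constant form of rank one whose kernel is tangent to no elliptic curve. On $\mathbb P(\mathcal O\oplus A)$, add the pull-back of $\theta_S$ to the natural semi-positive curvature form of $\mathcal O(1)$. Then $N$ is a copy of $S$, the volume of $\alpha$ on $N$ is zero, and $N$ contains no null curve.

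Our second result holds in every dimension. We give $N$ its reduced structure. We say that \emph{$\alpha$ is semi-ample on $N$} if there are a holomorphic surjection $\pi:N\to B$ with connected fibres onto a compact K\"ahler space $(B,\omega_B)$, and a continuous function $g$ on $N$, such that $\theta|_N+\ddc g=\pi^*\omega_B$. This means that, for local potentials $\tau$ of $\theta$ and $h$ of $\omega_B$, we have locally on $N$
\begin{equation}\label{eq-sa}
\tau+g-h\circ\pi=\operatorname{Re}F\quad\text{with $F$ holomorphic.}
\end{equation}
This holds if $\alpha=c_1(L)$ and $L|_N$ is semi-ample.

\begin{theorem}\label{th-keel}
If $\alpha$ is semi-ample on $N$, then $u$ is continuous.
\end{theorem}

This contains the case of modifications treated in \cite{CC}, but $\pi$ is not assumed to extend to any neighbourhood of $N$, not even an infinitesimal one. The hypothesis is modelled on Keel's theorem \cite{Keel}: in positive characteristic, a nef line bundle is semi-ample if it is so on its reduced null locus. That theorem fails over $\C$. Theorem \ref{th-keel} says that its consequence for \eqref{eq-MA} survives. By \cite[Theorem 3.8]{GLZ} we deduce the approximation property considered in \cite{EGZ}.

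\begin{corollary}
Under the hypothesis of Corollary \ref{cor-three} or of Theorem \ref{th-keel}, the $\theta$-psh envelope of every continuous function is continuous. Moreover, every $\theta$-psh function is a decreasing limit of continuous $\theta$-psh functions.
\end{corollary}

We do not know whether (a), (b) and (c) can hold together, so for general smooth forms on threefolds this one case is not settled here. Our arguments give no modulus of continuity.

Let us describe the proofs. Both start from a Harnack type inequality (Lemma \ref{le-harnack}) which bounds $u$ from below at points near $N$ in terms of its values on $N$. It comes from the Kiselman-Legendre transform, used as in \cite{BD,DDGHKZ}, and it reduces the problem to the continuity of $u|_N$. We then work at a point where the jump of $u$ is almost maximal, an idea due to Ko{\l}odziej \cite{Kol} and used in \cite{DZ,CC}. Those papers regularize $u$ locally on the singular space, and no such space is available here.

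For Theorem \ref{th-keel} we regularize only on $B$. The harm this does off $N$ is repaired by a second psh function, built from Noether normalizations, which is very negative wherever $u$ is low. For Theorem \ref{th-three} we show that a discontinuity produces infinitely many disjoint components of a sublevel set of $u|_N$, and we fill them in. The analysis of forms of rank one needed for this is related to Koike's work on semi-positive classes of numerical dimension one \cite{Koike}, and to the theorem of Napier and Ramachandran on K\"ahler manifolds with three ends \cite{NR}.

Sections \ref{sec-curves} and \ref{sec-surf} contain the facts about curves and surfaces needed on threefolds. Section \ref{sec-reg} contains the Harnack inequality. Theorem \ref{th-keel} is proved in Section \ref{sec-keel}, and Theorem \ref{th-three} in Section \ref{sec-three}.

\section{Sublevel sets of subharmonic functions}\label{sec-curves}

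For a bounded function $v$ we write $v_*$ for its lower semicontinuous regularization.

Let $C$ be a compact Riemann surface, possibly disconnected. Let $v$ be a bounded upper semicontinuous function on $C$. Assume that each point is the centre of a coordinate in which $v(z^m)$ is the sum of a subharmonic and a smooth function, for some $m\ge1$, and that $m=1$ outside a finite set. Suppose we are given finitely many compact connected Riemann surfaces $\Gamma$, each with two non-constant holomorphic maps $p_1,p_2:\Gamma\to C$ such that $v\circ p_1=v\circ p_2$.

Fix $t\in\R$. Each component of $\{v\circ p_1<t\}$ is mapped properly by $p_1$ and by $p_2$ onto components of $\{v<t\}$. We call these two images \emph{linked}. A \emph{block} is the union of all components of $\{v<t\}$ in one class of the equivalence relation generated by linking. Two blocks are equal or disjoint, and $v$ has the same infimum on all components of a block.

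\begin{proposition}\label{pro-curves}
Let $b_j\to b$ with $v(b_j)\to\lambda<v(b)$. For almost every $t\in(\lambda,v(b))$ the following holds after passing to a subsequence. The blocks $W_j\ni b_j$ are pairwise disjoint, and $v_*(b')\le\lambda$ for every cluster point $b'$ of a sequence $b_j'\in W_j$.
\end{proposition}

\begin{proof}
A bounded subharmonic function has locally finite Dirichlet integral and is the pointwise limit of its mollifications. Hence $E(W):=\int_Wdv\wedge d^cv$ is a finite measure, and $v$ is absolutely continuous on almost every small circle with a given centre. The means of $v$ on these circles tend to the value at the centre.

Choose countably many circles on which $v$ is absolutely continuous, so that every point is enclosed by arbitrarily small ones. For almost every $t$, the function $v$ takes the value $t$ finitely many times on each of them. Fix such a $t$, distinct from the values of $v$ at the critical values of the maps $p_i$. Each of the circles meets only finitely many components of $\{v<t\}$. Therefore
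\begin{equation}\label{eq-shrink}
\text{the diameters of any sequence of distinct components of $\{v<t\}$ tend to $0$.}
\end{equation}

We claim that every block has finitely many components. Call a component $W$ \emph{simple} if, for each of the maps $p_i$, every component of $p_i^{-1}(W)$ is mapped isomorphically onto $W$. Suppose that infinitely many components are not simple. By \eqref{eq-shrink}, a sequence of them shrinks to a point $a$. Then $v(a)\ge t$, and $a$ must be a critical value of some $p_i$. So $v(a)>t$. By the maximum principle, a sufficiently small Jordan curve in $\{v<t\}$ cannot enclose $a$. Thus all roots of a coordinate centred at $a$ have branches on these components, and they are eventually simple. This is a contradiction.

Each component is linked to finitely many others, and linked simple components have the same energy $E$. Hence $E$ takes only finitely many values on the components of a block. Also $E(W)>0$ whenever $\partial W\neq\emptyset$. Otherwise $v$ would be a constant less than $t$ on $W$. By continuity it would equal that constant on almost every small circle centred at a point $a\in\partial W$, which contradicts $v(a)\ge t$. Since $E(C)<\infty$, the claim follows.

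Since $E$ is finite, there are arbitrarily small circles centred at $b$ on which the oscillation of $v$ tends to $0$. We have $v>t$ on the small ones. So the points $b_j$ lie in infinitely many components, and hence in infinitely many blocks. Pass to a subsequence with distinct blocks. The component of $W_j$ containing $b'_j$ has diameter tending to $0$ by \eqref{eq-shrink}, and the infimum of $v$ on it is at most $v(b_j)$. This gives $v_*(b')\le\lambda$.
\end{proof}

\section{Semi-positive forms of rank one}\label{sec-surf}

In this section $(S,\omega)$ is a compact connected K\"ahler surface and $\theta\ge0$ is a non-zero smooth closed $(1,1)$-form with $\theta^2=0$. We say that $S$ is \emph{fibred} if there is a holomorphic map from $S$ onto a curve, with connected fibres on which $\theta$ vanishes.

\begin{lemma}\label{le-fibred}
If $S$ contains infinitely many null curves, then $S$ is fibred.
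\end{lemma}

\begin{proof}
By the Hodge index theorem, the intersection form is negative definite on $\{\theta\}^\perp/\R\{\theta\}$. A Euclidean space contains only finitely many non-zero vectors with pairwise non-acute angles. So infinitely many null curves have classes proportional to $\{\theta\}$, and these curves are pairwise disjoint. On a compact complex manifold, three disjoint connected effective divisors with proportional classes are contracted by a holomorphic map with connected fibres onto a curve (\cite{Per}; see \cite{Tot} for the projective case). Our curves have self-intersection zero, so the class of a fibre is proportional to $\{\theta\}$. Thus $\theta$ vanishes on the fibres.
\end{proof}

\begin{proposition}\label{pro-surf}
Assume that $\Omega:=\{\theta\ne0\}$ is dense and that $S$ is not fibred. Then every bounded $\theta$-psh function on $S$ is continuous.
\end{proposition}

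\begin{proof}
Let $v$ be a non-constant bounded $\theta$-psh function. Put
$$\cH:=\{a\in W^{1,2}(S,\R):\ da\wedge\theta=0\},$$
and let $\cH^s$ be the closure of the set of smooth elements of $\cH$. The positive measure $(\theta+\ddc v)\wedge\theta$ has mass zero, so $\ddc v\wedge\theta=0$. Integration by parts gives $\int dv\wedge d^cv\wedge\theta=0$. Hence $v\in\cH$.

\smallskip\noindent\textbf{Step 1: smooth elements of $\cH$.}
Let $\cH_0$ be the space of $a\in\cH$ with $\int a\,\theta\wedge\omega=0$, with the scalar product $D(a,a')=\int da\wedge d^ca'\wedge\omega$. For $a\in\cH_0$ the form $a\theta$ is closed. Its class has square zero and is orthogonal to $\{\omega\}$, so it vanishes by the Hodge index theorem. Thus
\begin{equation}\label{eq-G}
-a\theta=\ddc(Ga)
\end{equation}
for some function $Ga\in W^{2,2}$. As above, $Ga\in\cH$, and we normalize it to lie in $\cH_0$. We have $D(Ga,a')=\int aa'\theta\wedge\omega$. So $G$ is compact, symmetric and non-negative, and its kernel consists of the functions vanishing a.e.\ on $\Omega$. Eigenfunctions with positive eigenvalue are smooth by elliptic regularity. Therefore
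\begin{equation}\label{eq-Hs}
\text{$v$ coincides a.e.\ on $\Omega$ with an element of $\cH^s$.}
\end{equation}

If $G=0$, then $v$ is constant on $\Omega$. Since $v$ is $\theta$-psh and $\theta=0$ off $\Omega$, we then get $\ddc v\ge0$ on $S$, and $v$ is constant. So there is an eigenfunction $\phi$ with $\ddc\phi=-\lambda\phi\theta$, $\lambda>0$. Almost everywhere on a level set $\{\phi=k\}$ we have $d\phi=0$ and $\ddc\phi=0$, hence $k\theta=0$. The set $\{\phi=0\}$ has measure zero by strong unique continuation \cite{Aro}. So $\theta=0$ a.e.\ on every level set of $\phi$. As $\Omega$ is dense, $\{d\phi\neq0\}$ is dense.

The form $\theta+d\phi\wedge d^c\phi$ is closed, semi-positive and of square zero. It dominates $\theta$, so it satisfies our hypotheses and $v$ is psh with respect to it. Replace $\theta$ by this form. Then \eqref{eq-G} and \eqref{eq-Hs} remain valid, $\phi$ is a smooth element of $\cH$, and
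\begin{equation}\label{eq-phi}
\{d\phi\ne0\}\subset\Omega,\qquad \theta=0\ \text{ a.e.\ on every level set of }\phi.
\end{equation}

Next, $da\wedge d\phi=0$ for every smooth $a\in\cH$. Indeed, where $da\wedge d\phi\ne0$, the kernel of $d(a,\phi)$ is the kernel of $\theta$, a complex line. If this set were not empty, Sard's theorem would give infinitely many null curves among the fibres of $(a,\phi)$, contrary to Lemma \ref{le-fibred}.

Call a connected component of a regular level set of $\phi$ a \emph{wall}. Walls are compact smooth hypersurfaces, pairwise disjoint, and their union is dense. Near a wall, every element of $\cH^s$ is a function of $\phi$ alone, hence is continuous. By \eqref{eq-Hs}, \eqref{eq-phi} and the mean value property, the same is true of $v$.

\smallskip\noindent\textbf{Step 2: harmonic functions.}
Let $M_1,\dots,M_k$ be distinct walls. We claim that for arbitrary real numbers $t_i$ there is a continuous $h\in\cH^s$ which equals $t_i$ on $M_i$ and is harmonic for $\omega$ off $\bigcup M_i$.

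Let $\chi_{i,\nu}\ge0$ be smooth functions of $\phi$, supported in shrinking collars of $M_i$, with $\int\chi_{i,\nu}\theta\wedge\omega=1$. As $\nu\to\infty$, the measures $\chi_{i,\nu}\theta\wedge\omega$ converge in $W^{-1,2}$ to a probability measure $\sigma_i$ on $M_i$. If $\sum a_i=0$, then the functions $G(\sum a_i\chi_{i,\nu})$ converge to some $h\in\cH^s$ with $\ddc h\wedge\omega=-\sum a_i\sigma_i$. This $h$ is constant on each $M_i$, and $D(h,h)=\sum a_ih(M_i)$. So the linear map $(a_i)\mapsto(h(M_i))\in\R^k/\R(1,\dots,1)$ is injective. It is therefore bijective, which proves the claim.

Suppose that $h,h'\in\cH^s$ are harmonic on a connected open set and that $h$ is not constant there. Then
\begin{equation}\label{eq-affine}
h'\text{ is an affine function of }h\text{ on this set.}
\end{equation}
Indeed, $dh\wedge dh'=0$ near the walls, hence everywhere on the set. Near a point where $dh\ne0$ we have $h'=\chi(h)$, and harmonicity gives $\chi''=0$. Unique continuation concludes.

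\smallskip\noindent\textbf{Step 3: continuity.}
Suppose that $x_j\to x$ and $v(x_j)<v(x)-d$, with $d>0$. Then $x$ lies on no wall. The set $\{v<v(x)-d\}$ is open, so we may assume that $x_j$ lies on a wall $M_j$. Then $v=v(x_j)$ on $M_j$.

Let $W$ be the component of $\{t_1<\phi<t_2\}$ containing $x$, where $t_1<\phi(x)<t_2$ are regular values. By \eqref{eq-phi}, the norm $\|\mathbf 1_W\theta\|_{L^3}$ tends to $0$ as $t_1,t_2\to\phi(x)$. So we can choose $W$ and a continuous function $w$ with $|w|<d/4$ and $\ddc w\wedge\omega=-\theta\wedge\omega$ on $W$. Then $v-w$ is subharmonic on $W$. Consequently, for each domain $W'\subset W$ which contains $x$ and is bounded by walls,
\begin{equation}\label{eq-max}
v(x)\le H(x)+d/2,\qquad H\text{ the harmonic extension to $W'$ of }v|_{\partial W'}.
\end{equation}

For large $j$ we have $M_j\subset W$. Let $W_j$ be the component of $W\setminus M_j$ containing $x$. Its boundary contains $M_j$. By \eqref{eq-max} it also contains another wall $M_j'$, which lies in $\partial W$. Replacing $W$ by one of the $W_j$, we may thus assume that $\partial W$ consists of at least two walls.

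By Step 2 there is $h\in\cH^s$, harmonic and non-constant on $W$, with boundary values in $\{0,1\}$. So $0<h(x)<1$. Let $h_j\in\cH^s$ be harmonic on $W_j$, equal to $1$ on $M_j$ and to $0$ on the rest of $\partial W_j$. Since $h=h(x_j)$ on $M_j$, \eqref{eq-affine} gives
$$h_j(x)=\frac{h(x)-h(M'_j)}{h(x_j)-h(M_j')}\longrightarrow1.$$
By \eqref{eq-max}, $v(x)\le h_j(x)v(x_j)+(1-h_j(x))\sup v+d/2$. This is impossible for large $j$.
\end{proof}

\section{Regularization near the non-K\"ahler locus}\label{sec-reg}

We return to the solution $u$ of \eqref{eq-MA}, in any dimension. By \cite[Theorem 3.17]{Bou} there is a negative $\theta$-psh function $\rho$ with analytic singularities, smooth off $N$, such that $N=\{\rho=-\infty\}$ and $\theta+\ddc\rho\ge\delta_0\omega$ for some $\delta_0>0$. By the {\L}ojasiewicz inequality, there is $A_0>0$ with
\begin{equation}\label{eq-loj}
\rho\ge A_0\log\dist(\cdot,N)-A_0.
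\end{equation}
By \cite{CT}, $N$ is the union of the positive dimensional irreducible subvarieties $V$ with $\int_V\theta^{\dim V}=0$, and its irreducible components are among these.

The equation is used only through the stability estimate \cite[Proposition 5.3]{GZ} (see also \cite[Lemma 4.1]{DV}). It implies that for every $M$ there are $C,\gamma>0$ such that
\begin{equation}\label{eq-stab}
\sup_X(w-u)\le C\|w-u\|_{L^1}^\gamma\quad\text{for all $\theta$-psh $w$ with }u\le w\le M.
\end{equation}

\begin{lemma}\label{le-fill}
Let $D_j\subset X$ be open sets whose volumes tend to $0$. Let $w_j$ be $\theta$-psh functions on $D_j$, uniformly bounded from above, with $\limsup_{x\to x_0}w_j(x)\le u(x_0)$ for all $x_0\in\partial D_j$. Then $w_j\le u+o(1)$ uniformly on $D_j$.
\end{lemma}

\begin{proof}
Apply \eqref{eq-stab} to the $\theta$-psh function equal to $\max(u,w_j)$ on $D_j$ and to $u$ elsewhere.
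\end{proof}

Let $u_t$ be Demailly's regularization of $u$ at scale $t$ \cite{Dem}. We use the following facts; see \cite[Lemma 1.12]{BD} and \cite{DDGHKZ}. There is a constant $K$ such that $u_t(x)$ is the mean of $u$ for a probability measure supported in $\B(x,Kt)$, with density at most $Kt^{-2n}$. We have $u_t\to u$ in $L^1$. Finally, for small $c,r>0$, the Kiselman-Legendre transform gives a quasi-psh function $u_{c,r}$ with
\begin{equation}\label{eq-KL}
\Big|u_{c,r}-\inf_{0<t\le r}\big(u_t-c\log(t/r)\big)\Big|\le Kr,\qquad\theta+\ddc u_{c,r}\ge-K(c+r)\omega.
\end{equation}

\begin{lemma}\label{le-harnack}
There is a constant $C_0\geq 1$ such that, whenever $\dist(x,y)\le r$ and $\dist(x,N)\ge r^3$,
$$u(x)\ge u(y)-C_0\Big(\sup_{\B(y,\sqrt r)}u-u(y)\Big)-o(1).$$
Here $o(1)\to0$ as $r\to0$, uniformly in $x$ and $y$.
\end{lemma}

\begin{proof}
Put $\mu:=\sup_{\B(y,\sqrt r)}u-u(y)+\sqrt r$. This quantity is bounded. Below, $C,C',C_1$ denote constants independent of $x,y,r$. We work in one of finitely many charts, with a potential $\tau$ of $\theta$. The psh function
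$$\psi:=u+\tau-u(y)-\tau(y)-C\mu$$
is negative on $\B(y,\sqrt r)$, and $\psi(y)=-C\mu$. Let $m(t)$ be its mean on the Euclidean ball of centre $x$ and radius $t$. As $\psi\le0$, the submean inequality at $y$ gives $m(C'r)\ge-C\mu$. The function $m$ is convex in $\log t$ and negative for $t\le\sqrt r/C$. Hence $m(t)\ge-C\mu|\log t|/|\log r|$ for $t\le C'r$. Using $\psi\le0$ again, we obtain
$$u_t(x)\ge u(y)-C_1\mu\frac{|\log t|}{|\log r|}\qquad(0<t\le r).$$
With $c:=C_1\mu/|\log r|$, \eqref{eq-KL} yields $u_{c,r}(x)\ge u(y)-C\mu$.

Put $\lambda:=K(c+r)/\delta_0$, so that $\lambda\le C\mu/|\log r|$. The function $w:=(1-\lambda)u_{c,r}+\lambda\rho$ is $\theta$-psh, and $w\le u_r+C/|\log r|$. By \eqref{eq-stab} applied to $\max(w,u)$, we have $w\le u+o(1)$ uniformly. On the other hand, \eqref{eq-loj} gives $\lambda\rho(x)\ge-C\mu$. So $w(x)\ge u(y)-C\mu$, and the lemma follows.
\end{proof}

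\begin{proposition}\label{pro-restr}
The function $u$ is continuous on $X\setminus N$. It is continuous at a point $y\in N$ if and only if $u|_N$ is continuous at $y$.
\end{proposition}

\begin{proof}
Only lower semicontinuity is at stake. If $x\to y\notin N$, apply Lemma \ref{le-harnack} with $r=\dist(x,y)$. If $x\to y\in N$ with $x\notin N$, let $y'$ be a point of $N$ nearest to $x$ and put $r=\dist(x,y')$. If $u|_N$ is continuous at $y$, then $u(y')\to u(y)$, and $\sup_{\B(y',\sqrt r)}u\le u(y)+o(1)$. Now apply the lemma to $x$ and $y'$.
\end{proof}

If $\theta$ vanishes on $N$, for instance if $\dim N\le1$, then $u|_N$ is locally constant. So Proposition \ref{pro-restr} recovers the continuity results of \cite{DZZ,Qin} in that case.

\section{Classes that are semi-ample on $N$}\label{sec-keel}

\begin{proof}[Proof of Theorem \ref{th-keel}]
Let $\pi,B,g$ be as in \eqref{eq-sa}, and extend $g$ continuously to $X$. Put $J:=u-u_*$, the regularization being taken on $X$. Suppose that $d:=\max J>0$. By Proposition \ref{pro-restr}, this maximum is attained on $N$.

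Choose $\eta\in(0,1)$ with $\eta\operatorname{osc}(u-g)\le d/2$. Let $y\in N$ be a point where the upper semicontinuous function $J-\eta(u-g)$ attains its maximum $m$ over $N$. Then $J(y)\ge d/2$. Put $c:=u(y)-g(y)$.

\smallskip\noindent\textbf{Step 1: approximation on the base.}
Embed a neighbourhood of $\pi(y)$ in a ball of $\C^M$, with coordinate $\zeta$ and $\pi(y)=0$. Let $h$ be a smooth potential of $\omega_B$ on this ball, with $h(0)=0$ and $h-\kappa|\zeta|^2$ psh for some $\kappa>0$.

By \eqref{eq-sa}, $u-g+h\circ\pi$ is psh on $N$. It is thus constant on the fibres, and equals $\Phi\circ\pi$ for a bounded upper semicontinuous function $\Phi$. As $\pi$ is proper and surjective, every germ of holomorphic disc in $B$ lifts to $N$ after a ramified covering. Hence $\Phi$ is subharmonic along discs. By \cite[Theorem 5.3.1]{FN}, after shrinking the ball, $\Phi$ extends to a psh function on it, which we may take bounded. Note that $\Phi(0)=c$. Let $\Phi_j$ be smooth psh functions decreasing to $\Phi$, and put
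$$K_s:=\{x\in N:|\pi(x)|\le s\},\qquad v_j:=g+\big((1-\eta)(\Phi_j-h)-\eta\kappa|\zeta|^2\big)\circ\pi.$$
On $K_s$, the functions $v_j+\eta\kappa|\pi|^2-u_*$ decrease to $J-\eta(u-g)$. In particular
\begin{equation}\label{eq-aty}
v_j(y)-m\ge u_*(y).
\end{equation}

\smallskip\noindent\textbf{Step 2: a function which detects the low values of $u$.}
Let $N_i$ be the irreducible components of $N$ meeting $\pi^{-1}(0)$. Put $B_i:=\pi(N_i)$ and $k_i:=\dim B_i$. Choose a linear map $L_i:\C^M\to\C^{k_i}$ which makes the germ $(B_i,0)$ a ramified covering, of degree $e_i$ say. Let $\nu_i:\widetilde N_i\to N_i$ be a resolution.

Over a fixed small $K_{s_0}$, the map $q_i:=L_i\circ\pi\circ\nu_i$ is generically a submersion. By compactness, its maximal Jacobian minors vanish to bounded order. So each ball of small radius $r$ contains a point where one of these minors is at least a fixed power of $r$. By the implicit function theorem, there is $A\ge1$ such that
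\begin{equation}\label{eq-open}
\text{$q_i$ maps every such ball onto a set containing a ball of radius $r^A$.}
\end{equation}
Put $c_1:=d/(8C_0+8)$ and $c_0:=c_1/(2A)$. Fix $\varepsilon>0$ with
$$3C_0\varepsilon\le d/16,\qquad\varepsilon\sum e_i\le c_0/4.$$

We have $\Phi\le c+\varepsilon$ and $|h|\le\varepsilon$ near $0$. On a small ball centred at $0\in\C^{k_i}$ define
$$\psi_i(z):=\sum_{\zeta\in B_i,\ L_i\zeta=z}(\Phi(\zeta)-c-\varepsilon),$$
the sum being over the $e_i$ points near $0$, counted with multiplicity. This function is bounded and non-positive. It is psh, being the decreasing limit of the corresponding continuous psh sums for $\Phi_j$. Fix $s<s_0$ so small that all of the above holds on a neighbourhood of $\{|\zeta|\le2s\}$, and that $K_{2s}$ meets no components of $N$ other than the $N_i$. Then $u-g\le c+3\varepsilon$ on a neighbourhood of $K_s$ in $X$.

Let $\Psi:=\sum\psi_i\circ L_i$, and let $\Psi_r$ be its standard mollification at scale $r$. Then $\Psi_r$ is psh, non-positive and $O(1/r)$-Lipschitz, and
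\begin{equation}\label{eq-Psi0}
\Psi_r(0)\ge-c_0/4.
\end{equation}
We claim that for small $r$, and for $x\in X$ and $x'\in K_s$ with $\dist(x,x')=\dist(x,N)=r^3$,
\begin{equation}\label{eq-detect}
(u-g)(x)\le c-d/4\quad\Longrightarrow\quad\Psi_r(\pi(x'))\le-c_0.
\end{equation}

Since $g$ is uniformly continuous, Lemma \ref{le-harnack} also holds for $u-g$. For $y'\in N\cap\B(x,r)$ it gives
$$(C_0+1)\big(c-(u-g)(y')\big)\ge d/4-3C_0\varepsilon-o(1)\ge d/8.$$
Hence $\Phi(\pi(y'))-c-\varepsilon\le-c_1$. Choose $i$ with $x'\in N_i$. All terms of the sum defining $\psi_i$ are non-positive. So $\psi_i\circ q_i\le-c_1$ on a ball of radius $r/C$ about a lift of $x'$. By \eqref{eq-open}, $\psi_i\le-c_1$ on a ball of radius $(r/C)^A$ whose centre is within $Cr$ of $L_i\pi(x')$.

The supremum of $\psi_i$ on concentric balls is convex in the logarithm of the radius, and it is non-positive at a fixed radius. Hence, for any fixed $C'$, its value at radius $C'r$ is at most $-c_1/A+o(1)\le-c_0$. The other $\psi_l$ are non-positive, so \eqref{eq-detect} follows.

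Now fix $\eta'>0$ with $\eta'c_0\le\min(\eta\kappa s^2/4,\ d/16)$, and put $\beta:=\eta'c_0/8$. By Dini's theorem for upper semicontinuous functions, we can fix $j$ so large that $\Phi_j\circ\pi\le c+2\varepsilon$ on $K_s$ and
\begin{equation}\label{eq-A}
v_j-m\le u_*-\eta\kappa|\pi|^2+\beta\quad\text{on }K_s.
\end{equation}
Since $m=J(y)-\eta c$, the first of these bounds gives
\begin{equation}\label{eq-B}
v_j-m\le g+c-d/2+3\varepsilon\quad\text{on }K_s.
\end{equation}
From now on only $r$ varies. The function
$$H_r:=(1-\eta)\Phi_j+\eta(h-\kappa|\zeta|^2)+\eta'(\Psi_r+c_0/2)-m$$
is psh, uniformly bounded and $O(1/r)$-Lipschitz on $\{|\zeta|<3s/2\}$.

\smallskip\noindent\textbf{Step 3: extension to a thin neighbourhood of $K_s$.}
Cover $K_s$ by finitely many open sets $U_k'\Subset U_k$ of $X$. We take them so small that, on a neighbourhood of $\overline U_k$, the map $\pi$ extends to a holomorphic map $P_k$ with values in $\C^M$, and \eqref{eq-sa} holds with a holomorphic function $F_k$ and a potential $\tau_k$. The function $G_k:=\operatorname{Re}F_k-\tau_k$ satisfies $\theta+\ddc G_k=0$, and it equals $g-h\circ\pi$ on $N$. On overlaps, $P_k-P_l$ and $G_k-G_l$ are $O(\dist(\cdot,N))$.

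Choose $a\in(0,1)$ with $aA_0\le1/2$. By \eqref{eq-loj}, $e^{a\rho}\ge C^{-1}\dist(\cdot,N)^{1/2}$. Choose smooth functions $\chi_k\le0$, equal to $0$ on $U_k'$ and to a small negative constant near $X\setminus U_k$, with $\ddc\chi_k\ge-a\delta_0\omega$. Then $a\rho+\chi_k$ is $a\theta$-psh, and so $\ddc e^{a\rho+\chi_k}\ge-e^{a\rho}\theta$. On $\{\dist(\cdot,K_s)<2r^3\}$ put
$$w_r(x):=\max_{k:\,x\in U_k}\big(H_r\circ P_k+G_k+e^{a\rho+\chi_k}\big)(x).$$

On this set $\dist(\cdot,N)<2r^3$. So the functions $H_r\circ P_k+G_k$ differ from each other by
$$O(r^{-1}\dist(\cdot,N))=O(\dist(\cdot,N)^{2/3}).$$
For small $r$ this is negligible compared with $e^{a\rho}$. Hence, off $N$, the $k$-th term is not the maximum near $\partial U_k$. On $N$ all terms agree. Thus $w_r$ is continuous, and it is $(1+\varepsilon_r)\theta$-psh off $N$, where $\varepsilon_r:=\sup e^{a\rho}$ over the same set tends to $0$. The inequality extends across $N$. So $w_r/(1+\varepsilon_r)=w_r+o(1)$ is $\theta$-psh. Moreover, for $x'\in K_s$ and $\dist(x,x')\le r^3$,
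\begin{equation}\label{eq-w}
w_r(x)=v_j(x')-m+\eta'\big(\Psi_r(\pi(x'))+c_0/2\big)+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 4: comparison.}
Let $D_r:=\{\dist(\cdot,K_s)<r^3\}$. We claim that $w_r\le u-\beta$ on $\partial D_r$ for small $r$. Take $x\in\partial D_r$ and a nearest point $x'\in K_s$. Since $v_j$ is continuous, $u_*$ is lower semicontinuous and $K_s$ is compact, \eqref{eq-A} gives, uniformly in $x$,
$$v_j(x')-m\le u(x)-\eta\kappa|\pi(x')|^2+\beta+o(1).$$
Recall that $\eta'c_0=8\beta$. We use \eqref{eq-w} in three cases.

\smallskip\noindent\emph{Case 1: $\dist(x,N)<r^3$.} Then $x'$ is within $2r^3$ of $N\setminus K_s$, so $|\pi(x')|\ge s/2$. Hence $w_r(x)\le u(x)-8\beta+\beta+4\beta+o(1)$.

\smallskip\noindent\emph{Case 2: $\dist(x,N)=r^3$ and $(u-g)(x)\le c-d/4$.} By \eqref{eq-detect}, $w_r(x)\le u(x)+\beta-4\beta+o(1)$.

\smallskip\noindent\emph{Case 3: $(u-g)(x)>c-d/4$.} By \eqref{eq-B},
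$$w_r(x)\le u(x)-d/4+3\varepsilon+4\beta+o(1)\le u(x)-d/8.$$

This proves the claim. Lemma \ref{le-fill} now gives $w_r\le u+o(1)$ on $D_r$. Since $w_r$ is continuous at $y$, we get $w_r(y)\le u_*(y)+o(1)$. But \eqref{eq-aty}, \eqref{eq-Psi0} and \eqref{eq-w} give $w_r(y)\ge u_*(y)+2\beta-o(1)$. This contradiction finishes the proof.
\end{proof}

\section{Continuity on threefolds}\label{sec-three}

\begin{proof}[Proof of Theorem \ref{th-three}]
Suppose that no two-dimensional component of $N$ satisfies (a), (b) and (c). We show that $u$ is continuous.

\smallskip\noindent\textbf{Step 1: reduction to normal crossings.}
Blow up points and smooth curves lying over $N$ until the inverse image of $N$ is a simple normal crossing divisor. By \cite{CT}, this divisor is the non-K\"ahler locus of the pull-back of $\alpha$. The pull-back of $u$ solves an equation of the form \eqref{eq-MA}, and it suffices to prove that it is continuous. We keep the same notation on the new manifold. Thus $N=\bigcup S_i$, where the $S_i$ are smooth surfaces on which $\theta^2=0$.

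Let $I$ be the set of indices $i$ for which $u|_{S_i}$ is discontinuous. For $i\in I$, the form $\theta$ does not vanish on $S_i$, since otherwise $u|_{S_i}$ would be constant. We claim that $S_i$ is fibred. If $S_i$ is exceptional, its image is a curve, and we take the Stein factorization. Otherwise $S_i$ is the strict transform of a surface which satisfies (a), and so violates (b) or (c). The claim then follows from Lemma \ref{le-fibred} or from Proposition \ref{pro-surf}.

Let $q_i:S_i\to C_i$, $i\in I$, be these fibrations, and put $C:=\bigsqcup_{i\in I}C_i$. The function $u$ is constant on the fibres. So $u|_{S_i}=v\circ q_i$ for a bounded upper semicontinuous function $v$ on $C$. Restricting $u$ to small discs not contained in fibres, we see that $v$ is as in Section \ref{sec-curves}.

Let $\Gamma$ be a component of $S_i\cap S_k$, where $i\in I$ and $k\neq i$. Suppose that $q_i|_\Gamma$ is not constant. Then it is finite and surjective, so $u|_\Gamma$ is discontinuous. Hence $k\in I$, the map $q_k|_\Gamma$ is not constant, and $v\circ q_i=v\circ q_k$ on $\Gamma$. We use these triples $(\Gamma,q_i,q_k)$ to define blocks. Let $\Sigma\subset C$ be the finite set of images of the remaining double curves.

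\smallskip\noindent\textbf{Step 2: disjoint sublevel sets.}
By Proposition \ref{pro-restr}, it suffices to show that $u|_N$ is continuous. Put $\ell:=(u|_N)_*$, and suppose that $d:=\max_N(u-\ell)>0$. Let $y$ attain this maximum, and put $c:=u(y)$. There are $i\in I$ and points $x_j\in S_i$ with $x_j\to y$ and $u(x_j)\to c-d$.

Fix $\varepsilon>0$ with $(2C_0+2)\varepsilon<d/2$. Apply Proposition \ref{pro-curves} to $b_j=q_i(x_j)$, with some $t\in(c-\varepsilon,c)$. We obtain pairwise disjoint blocks $W_j\ni b_j$, which we may assume to avoid $\Sigma$. Put
$$V_j:=\bigcup_{k\in I}q_k^{-1}(W_j\cap C_k).$$
By the definition of linking, and because $W_j\cap\Sigma=\emptyset$, the set $V_j\cap S_k$ equals $q_k^{-1}(W_j\cap C_k)$ for $k\in I$ and is empty for $k\notin I$. So the $V_j$ are pairwise disjoint, and each is open and closed in $N\cap\{u<t\}$. In particular
\begin{equation}\label{eq-low}
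u\ge t>c-\varepsilon\quad\text{on the boundary of $V_j$ in $N$.}
\end{equation}
Being disjoint, the $V_j$ satisfy $r_j:=\sup_{V_j}\dist(\cdot,N\setminus V_j)\to0$.

Let $y'$ be a cluster point of a sequence of points of $V_j\cap S_k$. Proposition \ref{pro-curves} gives $v_*(q_k(y'))\le c-d$. As $q_k$ is open, $\ell(y')\le c-d$. By the maximality of $d$, we get $u(y')\le c$. Upper semicontinuity and compactness then give $r_0>0$ such that, for all large $j$,
\begin{equation}\label{eq-up}
u\le c+\varepsilon\quad\text{on }\{x\in X:\dist(x,V_j)<r_0\}.
\end{equation}

\smallskip\noindent\textbf{Step 3: filling.}
Consider the open sets
$$D_j:=\big\{x\in X:\ \dist(x,V_j)<\min\big(r_j,\dist(x,N\setminus V_j)\big)\big\}.$$
They contain $V_j$, and their volumes tend to $0$. Let $x\in\partial D_j$ and put $s:=\dist(x,V_j)$. Then $s\le r_j$, $\dist(x,N)=s$ and $\dist(x,N\setminus V_j)\le2s$.

If $s=0$, then $u(x)>c-\varepsilon$ by \eqref{eq-low}. Suppose $s>0$. Since $N$ has normal crossings, two nearby points of $N$ are joined in $N$ by a path of length comparable to their distance. Hence the boundary of $V_j$ in $N$ contains a point within $C_2s$ of $x$, where $C_2$ is a fixed constant. Apply Lemma \ref{le-harnack} to $x$ and this point, with $r=C_2s$. By \eqref{eq-low} and \eqref{eq-up},
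$$u(x)\ge c-\varepsilon-2C_0\varepsilon-o(1).$$
So $u\ge c-d/2$ on $\partial D_j$ for large $j$.

Constants are $\theta$-psh, because $\theta\ge0$. Lemma \ref{le-fill} therefore gives $u\ge c-d/2-o(1)$ on $D_j$. This contradicts $x_j\in D_j$ and $u(x_j)\to c-d$. The proof is complete.
\end{proof}

\end{document}
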